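# A short proof of Eynard's theorem on Liouville numbers in centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eynard proved that for every Liouville number $\alpha$ there is a smooth contraction of the half-line whose $C^r$ centralizers, $2\le r\le\infty$, are proper subgroups of its $C^1$ centralizer $\mathbb R$ and contain a Cantor set through $\alpha$. The known proofs use an infinite sequence of conjugations. We give a short, self-contained proof in which the flow is defined by one formula. The proof also determines the smooth centralizer exactly.

## 1. Introduction

Let $f$ be a smooth ($C^\infty$) diffeomorphism of $\mathbb R_+=[0,\infty)$ fixing only $0$, and let $Z^r_f$ be its centralizer in the group of $C^r$ diffeomorphisms. By theorems of Szekeres [Sz] and Kopell [K], $f$ is the time-one map of a unique $C^1$ vector field, and $Z^1_f$ is the flow $(f^t)$ of that field. This identifies $Z^1_f$ with $\mathbb R$, and each $Z^r_f$ with a subgroup containing $\mathbb Z$.

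Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. An irrational number $\alpha$ is *Liouville* if for all $c,N>0$ there is an integer $q\ge1$ with $\|q\alpha\|<cq^{-N}$. We give a new proof of the following theorem.

**Theorem A** (Eynard [E2]). *For every Liouville number $\alpha$ there is a smooth diffeomorphism $f$ of $\mathbb R_+$, fixing only $0$, such that for all $2\le r\le\infty$ the group $Z^r_f$ is a proper subgroup of $Z^1_f\cong\mathbb R$ and contains a Cantor set $K\ni\alpha$.*

### Previous work

Takens [T] showed that $Z_f^\infty=\mathbb R$ unless $f$ is infinitely tangent to the identity at $0$. Sergeraert [Se] constructed an $f$ with $Z^2_f\neq\mathbb R$. Eynard combined his construction with the Anosov–Katok method [AK] to obtain a proper centralizer containing a Cantor set [E1], and then Theorem A [E2].

In [E3] she extended the construction, again by successive conjugations, to finite families of numbers that are not simultaneously Diophantine. She also proved there that the arithmetic hypothesis is necessary, and that $Z_f^\infty$ contains a Cantor set as soon as it contains an irrational number. I know of no proof of Theorem A other than those in [E2, E3].

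### What is new

Throughout, $k\geq 1$ and
$$v_k=\exp(-2^{k+1}).$$
We deduce Theorem A in a few lines from the following statement.

**Theorem B.** *Let $(q_k)$ be any sequence of positive integers, and let $0<\varepsilon_k\le (v_k/q_k)^k$. There is a complete $C^1$ vector field on $\mathbb R_+$, vanishing only at $0$, whose flow $(f^t)$ has the following properties, where the estimates are for fixed $t$ and $k\to\infty$.*

* **(a)** *If $\|q_kt\|=O(\varepsilon_k^m)$ for every $m$, then $f^t$ is a smooth diffeomorphism. In particular $f^1$ is one.*
* **(b)** *If $f^t$ is $C^r$ for an integer $r\ge2$, then $\|q_kt\|=O(\varepsilon_k^{2r-3})$.*
* **(c)** *Every $C^1$ diffeomorphism of $\mathbb R_+$ commuting with $f^1$ is one of the $f^t$.*

Thus, for $f=f^1$,
$$Z^\infty_f=\{t\in\mathbb R:\ \|q_kt\|=O(\varepsilon_k^m)\text{ for every }m\}.$$
This exact description appears to be new, but the main point is the simplicity of the proof.

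The underlying mechanism is Sergeraert's: a small wave created where a flow is fast is magnified where the flow is very slow. Waves of period $1/q_k$, and the use of time as a coordinate, come from [E1]. The simplification comes from two changes.

1. **Each wave is switched off before the next one is switched on.** In [E1, E2] every wave propagates to infinity, so the waves overlap and are composed with one another. Here they have disjoint supports and are written down all at once.
2. **Each $f^t$ is expressed through one fixed smooth flow $\varphi$,** as $f^t(x)=\varphi^{t+E(x)}(x)$. In the time coordinate, $E$ is just a finite difference of the wave, so one elementary estimate gives smoothness.

As a result, there is no sequence of flows whose convergence must be proved. We do not need the polynomial bounds of [E2] on the conjugacies, their inverses and the conjugated flows. We also dispense with its appeal to Yoccoz's continuity theorem for Szekeres fields, and with its computation of $2$-jets along orbits.

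The proof does not use the theorems quoted above. Besides elementary analysis, it uses only the fact that the flow of a bounded $C^r$ vector field on $\mathbb R$, $1\le r\le\infty$, is complete and jointly $C^r$ in time and space.

## 2. The construction

### A smooth flow with slow zones

Fix a smooth function $\beta:\mathbb R\to[0,1]$ with compact support in $(\frac12,1)$ and equal to $1$ on some interval of positive length. Put $V(x)=0$ for $x\le0$, $V(x)=e^{-1/x}$ for $x\ge\frac12$, and
$$V(x)=\bigl(1-\beta(2^kx)\bigr)e^{-1/x}+\beta(2^kx)\,\varepsilon_k^2\qquad\text{on } I_k=[2^{-k-1},2^{-k}].$$
On $I_k$ we have $\varepsilon_k^2\le v_k\le e^{-1/x}$ and $2^k\le 1/x$. Leibniz's rule therefore gives $V^{(j)}(x)=O(x^{-2j}e^{-1/x})$ as $x\to0^+$, for every $j\geq 0$. So $V$ is smooth on $\mathbb R$, each $V^{(j)}$ is bounded, and $V'(0)=0$.

Let $\varphi^t$ be the flow of $\dot x=-V(x)$. Since $V>0$ on $(0,\infty)$, the orbit $\gamma(s)=\varphi^s(1)$ is a decreasing diffeomorphism $\mathbb R\to(0,\infty)$. Let
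$$W_k=\gamma^{-1}(I_k)=[s_k,s_{k+1}].$$
As $s$ runs through $W_k$, the point $2^k\gamma(s)$ moves from $1$ to $\frac12$ with speed at most $2^k\exp(-2^k)$, which tends to $0$. The time it takes to cross any fixed subinterval thus tends to infinity. Hence, for all large $k$:

* **(V1)** $V\circ\gamma\ge\varepsilon_k^2$ on $W_k$;
* **(V2)** $V\circ\gamma\ge v_k$ at the points of $W_k$ within distance $4$ of an endpoint;
* **(V3)** $V\circ\gamma=\varepsilon_k^2$ on some interval $[c_k-5,c_k+5]\subset W_k$.

### The wave

Fix a smooth function $\theta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For an integer $k_0$ chosen below, put $P=0$ on $(-\infty,s_{k_0}]$ and
$$P(s)=\varepsilon_k\,\theta(s-s_k)\,\theta(s_{k+1}-s)\,\sin(2\pi q_ks)\qquad\text{on }W_k,\ k\ge k_0.$$
This function is smooth, since it vanishes near each $s_k$. With constants $C_j$ depending only on $j$ and $\theta$,
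$$|P^{(j)}|\le C_j\,\varepsilon_kq_k^j\le C_j\,v_k^k\qquad\text{on }W_k,\text{ for }k\ge j. \tag{1}$$
So each $P^{(j)}$ is bounded and tends to $0$ at $+\infty$.

Choose $k_0$ so large that (V1)–(V3) hold for $k\ge k_0$ and that $|P|,|P'|\le\frac12$. Then $s\mapsto s+P(s)$ is an increasing diffeomorphism of $\mathbb R$. It preserves each $W_k$ and moves points by at most $\frac12$.

### The flow

Define a decreasing smooth diffeomorphism $\psi:\mathbb R\to(0,\infty)$ and maps $f^t:\mathbb R_+\to\mathbb R_+$ by
$$\boxed{\ \psi(s)=\gamma\bigl(s+P(s)\bigr),\qquad f^t(\psi(s))=\psi(s+t),\qquad f^t(0)=0.\ }$$
We have
$$\psi'=-(V\circ\psi)\,(1+P'). \tag{2}$$
Differentiating (2) repeatedly shows, by induction, that each $\psi^{(j)}$ with $j\ge1$ is bounded. Moreover, as $s\to+\infty$ we have $\psi'\to0$ and
$$\frac{\psi''}{\psi'}=-(V'\circ\psi)(1+P')+\frac{P''}{1+P'}\longrightarrow0. \tag{3}$$
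Thus $\nu=\psi'\circ\psi^{-1}$ and its derivative $\nu'=(\psi''/\psi')\circ\psi^{-1}$ both tend to $0$ at $0$. Extended by zero, $\nu$ is a bounded $C^1$ vector field, negative on $(0,\infty)$. The curve $\psi$ is an orbit of $\nu$, so the flow of $\nu$ on $\mathbb R_+$ is $(f^t)$. In particular every $f^t$ is a $C^1$ diffeomorphism, and it has a smooth inverse whenever it is smooth.

## 3. Proof of Theorem B

It suffices to prove (a) and (b) for $t\in[0,1]$. Indeed, the case $t=1$ of (a) shows that $f^1$ is a smooth diffeomorphism. Adding an integer to $t$ then changes neither $\|q_kt\|$ nor the regularity of $f^t$.

### Proof of (a)

Put $\Delta(s)=P(s+t)-P(s)$ and $E=\Delta\circ\psi^{-1}$. Since $\psi(s+t)=\gamma\bigl(s+P(s)+t+\Delta(s)\bigr)$, we have
$$f^t(x)=\varphi^{\,t+E(x)}(x)\qquad(x>0). \tag{4}$$
The flow $\varphi$ is jointly smooth and fixes $0$, so it is enough to show that $E$ extends smoothly to $0$. We claim that
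$$\frac{\Delta^{(j)}(s)}{|\psi'(s)|^m}\longrightarrow0\quad\text{as }s\to+\infty,\qquad\text{for all integers }j,m\ge0. \tag{5}$$
Let $s\in W_k$ with $k\ge\max(j,k_0)$. There are two cases.

*Suppose $s$ is within distance $3$ of an endpoint of $W_k$.* Then $|\psi'(s)|\ge v_k/2$ by (2) and (V2). The point $s+t$ lies either in $W_k$ or in $[s_{k+1},s_{k+1}+1]$, and $P$ vanishes on the latter interval. So (1) gives $|\Delta^{(j)}(s)|\le2C_jv_k^k$. The ratio in (5) is $O(v_k^{k-m})$, which tends to $0$.

*Otherwise,* both cutoff factors in $P$ equal $1$ near $s$ and near $s+t$. Hence
$$|\Delta^{(j)}(s)|\le\varepsilon_k(2\pi q_k)^j\cdot2\pi\|q_kt\|\le(2\pi)^{j+1}\|q_kt\|.$$
Also $|\psi'(s)|\ge\varepsilon_k^2/2$ by (2) and (V1). The ratio in (5) is $O(\|q_kt\|/\varepsilon_k^{2m})$, which tends to $0$ by hypothesis. This proves (5).

Under the substitution $x=\psi(s)$, the operator $\frac d{dx}$ becomes $\frac1{\psi'}\frac d{ds}$, and for any smooth function $A$,
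$$\frac1{\psi'}\left(\frac{A}{(\psi')^{2r}}\right)'=\frac{\psi'A'-2r\psi''A}{(\psi')^{2r+2}}.$$
By induction on $r\ge0$, it follows that
$$E^{(r)}\circ\psi=\frac1{(\psi')^{2r}}\sum_{j=0}^rQ_{r,j}\,\Delta^{(j)},$$
where each $Q_{r,j}$ is a polynomial in $\psi',\psi'',\dots$ and is therefore bounded. By (5), $E^{(r)}(x)\to0$ as $x\to0^+$, for every $r$. So $E$ extends smoothly to $0$. ∎

### Proof of (b)

The idea is that on the $k$-th slow zone, $g=f^t-\mathrm{id}$ is periodic with a very short period. A bound on $g^{(r)}$ then forces its oscillation to be very small.

Let $k\ge k_0$. By (V3),
$$\psi(s)=\text{const}-\varepsilon_k^2\bigl(s+\varepsilon_k\sin(2\pi q_ks)\bigr)\qquad\text{for }|s-c_k|\le3. \tag{6}$$
Therefore, for $|s-c_k|\le2$,
$$g(\psi(s))=\psi(s+t)-\psi(s)=-\varepsilon_k^2t-2\varepsilon_k^3\sin(\pi q_kt)\cos(2\pi q_ks+\pi q_kt). \tag{7}$$
By (6), the interval $J=\psi([c_k,c_k+1/q_k])\subset[0,1]$ has length $\ell=\varepsilon_k^2/q_k$. By (7),
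$$\max_Jg-\min_Jg=4\varepsilon_k^3|\sin(\pi q_kt)|\ge8\varepsilon_k^3\|q_kt\|.$$

Replacing $s$ by $s+1/q_k$ in (6) and (7) shows that $g(x-\ell)=g(x)$ for $x$ near the right endpoint of $J$. So each of $g,g',\dots,g^{(r-1)}$ takes equal values at the two endpoints. By Rolle's theorem, each of $g',\dots,g^{(r)}$ vanishes somewhere in $J$. The mean value theorem now gives
$$8\varepsilon_k^3\|q_kt\|\le\ell\max_J|g'|\le\ell^2\max_J|g''|\le\dots\le\ell^r\max_J|g^{(r)}|\le\varepsilon_k^{2r}\max_{[0,1]}|g^{(r)}|.$$
The last maximum is finite and independent of $k$. ∎

### Proof of (c)

This is a case of the Szekeres–Kopell theorem. We include the usual distortion argument, which is immediate here.

Let $h$ be a $C^1$ diffeomorphism of $\mathbb R_+$ commuting with $f^1$, and put $G=\psi^{-1}\circ h\circ\psi$. Then $G-\mathrm{id}$ is $1$-periodic, hence bounded. Since $(\log|\psi'|)'\to0$ by (3),
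$$G'(s)=h'(\psi(s))\,\frac{\psi'(s)}{\psi'(G(s))}\longrightarrow h'(0)\qquad(s\to+\infty).$$
A periodic function with a limit is constant, so $G'$ is constant. As $G-\mathrm{id}$ is bounded, $G$ is a translation $s\mapsto s+t$. Thus $h=f^t$. ∎

## 4. Proof of Theorem A

Since $\alpha$ is Liouville, we can choose integers $1\le q_1<q_2<\cdots$ such that the numbers $\delta_k=\|q_k\alpha\|$ satisfy
$$0<\delta_k\le(v_k/q_k)^{k^2},\qquad\delta_{k+1}\le\delta_k/3.$$
To do so, at step $k$ use the definition with $N=k^2$ and $c$ small enough. Because $\alpha$ is irrational, a small $c$ forces $q$ to be large.

Apply Theorem B with $\varepsilon_k=(v_k/q_k)^k$, so that $\delta_k\le\varepsilon_k^k$. The map $f=f^1$ is a smooth diffeomorphism fixing only $0$, and $Z^1_f=\{f^t: t\in\mathbb R\}\cong\mathbb R$. Since $Z^\infty_f\subset Z^r_f\subset Z^2_f$ for $2\le r\le\infty$, two things remain to be checked.

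**The group $Z^2_f$ is proper.** Otherwise (b) would give $\|q_kt\|\to0$ for every $t$. This contradicts dominated convergence, since $\int_0^1\|q_kt\|\,dt=\frac14$ for all $k$.

**The group $Z_f^\infty$ contains a Cantor set through $\alpha$.** Let
$$K=\Bigl\{\alpha+\sum_{l\ge1}\omega_l\delta_l:\ \omega_l\in\{0,1\}\Bigr\}.$$
Since $\sum_{l>k}\delta_l\le\delta_k/2$, this set is a continuous injective image of $\{0,1\}^{\mathbb N}$. So it is a Cantor set, and it contains $\alpha$.

For $l\le k$, the congruence $\delta_l\equiv\pm q_l\alpha\pmod 1$ gives $\|q_k\delta_l\|=\|q_lq_k\alpha\|\le q_l\delta_k\le q_k\delta_k$. Hence every $t\in K$ satisfies
$$\|q_kt\|\le\delta_k+kq_k\delta_k+q_k\sum_{l>k}\delta_l\le(k+2)q_k\,\varepsilon_k^k\le\varepsilon_k^{k-1},$$
where the last step uses $(k+2)q_k\varepsilon_k\le(k+2)v_k\le1$. By (a), $K\subset Z^\infty_f$. ∎

## 5. Two further consequences

Theorem B also gives the extension to families proved in [E3].

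**Corollary 1** (Eynard-Bontemps). *Suppose that $\alpha_1,\dots,\alpha_d$ are not simultaneously Diophantine: for all $c,N>0$ there is an integer $q\ge1$ with $\max_i\|q\alpha_i\|<cq^{-N}$. Then there is a smooth diffeomorphism $f$ of $\mathbb R_+$, fixing only $0$, with $\alpha_1,\dots,\alpha_d\in Z_f^\infty$ and $Z^2_f\ne\mathbb R$.*

*Proof.* Choose $q_k$ with $\max_i\|q_k\alpha_i\|\le(v_k/q_k)^{k^2}$, and put $\varepsilon_k=(v_k/q_k)^k$. Then (a) applies to each $\alpha_i$, and $Z^2_f$ is proper as in Section 4. ∎

It was asked in [E2] whether the set of smooth times can be dense and countable. A remark in the introduction of [E3] announces that it can equal $\mathbb Q$, as part of unpublished work of Bonatti and Eynard-Bontemps. Theorem B yields every group between $\mathbb Z$ and $\mathbb Q$.

**Corollary 2.** *For every group $\Gamma$ with $\mathbb Z\subset\Gamma\subset\mathbb Q$ there is a smooth diffeomorphism $f$ of $\mathbb R_+$, fixing only $0$, with $Z^r_f=\Gamma$ for all $2\le r\le\infty$.*

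*Proof.* Write $\Gamma=\bigcup_k\frac1{q_k}\mathbb Z$ with $q_k$ dividing $q_{k+1}$, and apply Theorem B with $\varepsilon_k=(v_k/q_{k+1})^k$. If $t\in\Gamma$, then $\|q_kt\|=0$ for large $k$, so $f^t$ is smooth by (a).

Conversely, suppose that $f^t$ is $C^2$. By (b), there are integers $p_k$ with $|t-p_k/q_k|=O(v_k/q_{k+1})$. The integer
$$q_{k+1}\Bigl(\frac{p_{k+1}}{q_{k+1}}-\frac{p_k}{q_k}\Bigr)$$
is then $O(v_k)$, so it vanishes for large $k$. The sequence $p_k/q_k$ is therefore eventually constant. It converges to $t$, so $t\in\Gamma$. ∎

## References

[AK] D. V. Anosov and A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

[E1] H. Eynard, *On the centralizer of diffeomorphisms of the half-line*, Comment. Math. Helv. 86 (2011), 415–435; arXiv:0811.1173.

[E2] H. Eynard, *Arithmetic properties of centralizers of diffeomorphisms of the half-line*, arXiv:1011.3454 (2010).

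[E3] H. Eynard-Bontemps, *Smooth times of a flow in dimension 1*, arXiv:1905.07582.

[K] N. Kopell, *Commuting diffeomorphisms*, in Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 165–184.

[Se] F. Sergeraert, *Feuilletages et difféomorphismes infiniment tangents à l'identité*, Invent. Math. 39 (1977), 253–275.

[Sz] G. Szekeres, *Regular iteration of real and complex functions*, Acta Math. 100 (1958), 203–258.

[T] F. Takens, *Normal forms for certain singularities of vectorfields*, Ann. Inst. Fourier 23 (1973), no. 2, 163–195.
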